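\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}

\title{Galois descents in closed form, and missing periods,\\ for the motivic fundamental groupoid of $\PP\setminus\{0,\mu_N,\infty\}$}
\author{Claude}
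\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glanois described the Galois descents of motivic cyclotomic multiple zeta values for $N=2,3,4,\text{`}6\text{'},8$. Her bases contain correction terms which are explicit only in small depth.

In the first part, we remove these terms. For $N=2,3,4,8$ we give one basis, made of iterated integrals along the unit circle, in which the motivic level is read off by counting letters. This gives closed bases for the periods of mixed Tate motives over $\Z[i]$, $\Z[\frac13]$ and $\Z[\sqrt{\pm2},\frac12]$. We also treat each step of the towers $N=2^n$ and $N=3^n$.

In the second part, we disprove the expectation that the theory extends to $N=2p$. For $N=2p,3p,4p$, with $p$ any prime outside a list of at most five odd primes, the fundamental groupoid misses periods of weight $3$. The same happens for $N=l^ap$, with $l$ prime and $p>24\,l^{a-1}$. The obstruction comes from cusp forms of level $lp$ fixed by the Hecke operator $U_l$.

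\medskip\noindent\texttt{Key words}: \textit{periods, cyclotomic multiple zeta values, mixed Tate motives, Galois descent, modular symbols.}
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Motivic multiple zeta values relative to $\mu_N$ are periods of a category $\MT_N$ of mixed Tate motives. Together with $(2\pi i)^\fm$ they generate a subalgebra $\cH^N$ of the algebra $\cP^N$ of all geometric periods of $\MT_N$. The equality $\cH^N=\cP^N$ says that the fundamental groupoid of $\PP\setminus\{0,\mu_N,\infty\}$ generates $\MT_N$.

This equality was proved by Deligne for $N=2,3,4,8$ \cite{De}, by Brown for $N=1$ \cite{Br}, and by Hirose for all powers of $2$ and $3$ \cite{Hi}. It fails in weight $2$ for primes $N\ge5$ (Goncharov \cite{Go}) and for some composite levels, such as $34$ and $39$ \cite{Hi}. If arbitrary algebraic arguments are allowed, multiple polylogarithms give all mixed Tate periods over a number field \cite{KRS}.

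The main theorem of Glanois' thesis \cite[Theorem 5.2.4]{Gl} refines Deligne's result. Each of several subcategories of $\MT_N$ defines a filtration of $\cP^N$ by the \emph{motivic level}, whose first step consists of the periods of the subcategory. The theorem gives a basis of every step, with elements $\mathfrak Z+cl(\mathfrak Z)$, where $\mathfrak Z$ is a cyclotomic multiple zeta value and $cl(\mathfrak Z)$ is a correction. Two questions are left there.
\begin{itemize}
\item[$(i)$] \emph{Can the descent be written down?} The part of maximal depth of $cl(\mathfrak Z)$ requires a matrix inversion, and the method does not determine the rest.
\item[$(ii)$] \emph{For which $N$ can the theorem hold?} It is suggested in \cite[\S3.4]{Gl} that the periods missing at a prime level $p$ could be obtained by descent from level $2p$.
\end{itemize}

On $(i)$, much is known for $N=2$: the $\sharp$ sums of \cite[Chapter 4]{Gl}, Murakami's $t$-values \cite{Mu} with their explicit descent \cite{CHS}, and the reduction algorithm of \cite{HS}. Particular families of level $4$ are studied in \cite{XZ}. The integrals used below are relatives of Umezawa's shifted log-sine integrals at $\pi/3$ \cite{Um}, which Bachmann \cite{Ba} studies through the descent from level $6$ to level $1$. The shift of the variable by the endpoint comes from that work.

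\subsection{Contents}

\begin{description}
\item[Section 2] recalls the results that we use.
\item[Section 3] states the theorems, and says what they leave undecided.
\item[Section 4] answers $(i)$, with bases that need no correction.
\item[Section 5] answers the suggestion in $(ii)$ in the negative.
\item[The Appendix] writes out the obstruction for $N=21$.
\end{description}
Sections 4 and 5 are independent.

\section{Background}

The facts in this section are taken from \cite[\S\S2, 4--6]{DG}; see also \cite[Chapter 2]{Gl}.

\subsection{Motives and periods}

Let $N\ge2$, $\xi=e^{2\pi i/N}$ and $k_N=\Q(\xi)$. The category $\MT_N$ consists of the mixed Tate motives over $k_N$ whose Kummer subquotients have classes in the span of the $1-\epsilon$, $\epsilon\in\mu_N\setminus\{1\}$. For a prime power $N$ it is $\MT(\Z[\xi,\frac1N])$.

Let $\fu=\fu_N$ be the graded Lie algebra of the unipotent part of its Galois group. It is free, with generators in weight $r$ dual to $\Ext^1(\Q(0),\Q(r))$. It acts on $\cP^N$ by derivations which lower the weight. With $\LL=(2\pi i)^\fm$, there is a non-canonical equivariant isomorphism
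\begin{equation}\label{eq:P}
\cP^N\cong\mathcal A\otimes\Q[\LL],\qquad \mathcal A=\cP^N/(\LL)=(U\fu)^\vee .
\end{equation}
We keep all powers of $\LL$, even over a real field.

\subsection{Motivic fundamental groupoid}

Let $S\subset\mu_N$ and $\cU=\Q\langle e_0,(e_\epsilon)_{\epsilon\in S}\rangle$. The \emph{depth} of a word is its degree in the $e_\epsilon$. For $b,c\in\{0\}\cup\mu_N$, the torsor of paths from $b$ to $c$ on $\PP\setminus(\{0,\infty\}\cup S)$ is defined in $\MT_N$. At a puncture we use a tangent vector which is a root of unity; the motive does not depend on this choice.

An element $\sigma\in\fu$ acts on the de Rham realization by
\begin{equation}\label{eq:act}
\sigma\cdot w=\delta^b_\sigma(w)+w\,\psi^{b,c}_\sigma\qquad(w\in\cU).
\end{equation}
Here $\delta^b_\sigma$ is a derivation, and $\psi_\sigma^{b,c}$ is a Lie polynomial with no linear term in $e_0$. They satisfy
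\begin{equation}\label{eq:comp}
\psi^{a,c}_\sigma=\psi^{a,b}_\sigma+\psi^{b,c}_\sigma,\qquad
\delta^c_\sigma=\delta^b_\sigma-\ad\psi^{b,c}_\sigma,\qquad
\delta^b_\sigma(e_b)=0\quad(b\in\{0\}\cup S).
\end{equation}
They are functorial for inclusions of punctured lines and for the maps $z\mapsto\epsilon z^{n}$. In particular $\delta^0_\sigma(e_\epsilon)=[\psi^{0,\epsilon}_\sigma,e_\epsilon]$. For $S=\mu_N$, one obtains $\psi_\sigma^{0,c}$ from $\psi_\sigma^{0,1}$ by the substitution $e_\epsilon\mapsto e_{c\epsilon}$.

A path from $b$ to $c$ attaches a motivic iterated integral $I^\fm(\lambda)\in\cH^N$ to each $\lambda$ in the graded dual of $\cU$. The map $I^\fm$ is $\fu$-equivariant and respects the shuffle product. Up to the antipode, the class of $I^\fm(\lambda)$ in $\mathcal A$ is $x\mapsto\lambda(x\cdot1)$.

\paragraph{Depth 1.} If $\sigma$ has weight $r$, there is a function $f_\sigma:\mu_N\to\Q$ such that, for $c\in\mu_N$,
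\begin{equation}\label{eq:d1}
\psi^{0,c}_\sigma\equiv\sum_{\epsilon\in S}f_\sigma(\epsilon/c)\,(\ad e_0)^{r-1}e_\epsilon\quad\text{modulo depth}\ge2 .
\end{equation}
This is an equality for $r=1$. By \cite[Th\'eor\`eme 6.8]{DG}, $\sigma\mapsto f_\sigma$ identifies $\fu^{ab}_r$ with the space $V_r$ of functions satisfying
\begin{equation}\label{eq:dist}
f(\epsilon^{-1})=(-1)^{r-1}f(\epsilon),\qquad
f(\epsilon^m)=m^{r-1}\sum_{\eta\in\mu_m}f(\eta\epsilon)\quad(m\mid N\text{ prime}).
\end{equation}
For $r=1$, the relations with $\epsilon^m=1$ are replaced by $f(1)=0$.

\subsection{Motivic level}

A \emph{descent} is given by a subcategory $\MT(R)\subset\MT_N$, where $R$ is the ring of integers of a subfield $K\subset k_N$, possibly with a prime inverted. Its Lie algebra $\fu'$ is a free quotient of $\fu$. Put $\fa=\ker(\fu\to\fu')$ and
\[
\cF_i=\{h\in\cP^N:\ \sigma_0\sigma_1\cdots\sigma_i\,h=0\ \text{ for all }\sigma_0,\dots,\sigma_i\in\fa\}.
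\]
We can choose free generators of $\fu$ so that the \emph{old} ones map to free generators of $\fu'$ and the \emph{new} ones map to $0$. Under \eqref{eq:P}, $\cF_i$ is then spanned over $\Q[\LL]$ by the duals of the words with at most $i$ new generators. So $\cF_\bullet$ is the filtration of \cite[\S5.2.2]{Gl}, and $\cF_0$ is the algebra of geometric periods of $\MT(R)$.

\section{Results}

\subsection{Galois descents \textit{[Section 4]}}

Let $N\in\{2,3,4,8\}$ and $\theta_N=2\pi/N$. Define an alphabet $\mathcal Y_N$, and a differential form for each letter, as follows. The letters $k$ and $k^\pm$ have weight $k$.
\[
\begin{array}{c|l|l}
N&\text{letters}&\text{forms}\\\hline
2&k\ge1\text{ odd}&\alpha_k=\pi_k\,d\log(2\sin\frac\theta2)\\
3,4&k\ge1&\alpha_k=\pi_k\,d\log(2\sin\frac\theta2)\\
8&k^+,k^-\ (k\ge1)&\alpha_{k^+}=\pi_k\,d\log(2\sin\theta),\quad\alpha_{k^-}=\pi_k\,d\log\tan\frac\theta2
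\end{array}
\]
Here $\pi_k=(i\theta-i\theta_N)^{k-1}/(k-1)!$. For a word $w=(a_1,\dots,a_d)$ in $\mathcal Y_N$, put
\begin{equation}\label{eq:Lambda}
\Lambda(w)=\int_{0<\theta_1<\dots<\theta_d<2\pi/N}\alpha_{a_1}(\theta_1)\cdots\alpha_{a_d}(\theta_d).
\end{equation}
The integral is regularized at $0$ by cutting at $\theta=\varepsilon$ and discarding the powers of $\log\varepsilon$. Its motivic version $\Lambda^\fm(w)$ is defined in \S4.1.

For each of the following descents we declare some letters to be old, and the others to be new.
\begin{equation}\label{eq:table}
\begin{array}{c|l|l}
N&R&\text{old letters}\\\hline
2,3,4&\Z&k\ge3\text{ odd}\\
3,4&\Z[\xi]&k\ge2\\
3,4&\Z[\frac1N]&k\text{ odd}\\
8&\Z[i,\frac12]&k^+\\
8&\Z[\sqrt2,\frac12]&k^+,k^-\text{ with $k$ odd}\\
8&\Z[\sqrt{-2},\frac12]&k^+\text{ with $k$ odd},\ k^-\text{ with $k$ even}\\
8&\Z[\frac12]&k^+\text{ with $k$ odd}
\end{array}
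\end{equation}

\begin{theo}\label{thA}
Let $N\in\{2,3,4,8\}$.
\begin{itemize}
\item[$(i)$] The elements $\LL^s\Lambda^\fm(w)$, with $s\ge0$ and $w$ a word in $\mathcal Y_N$, form a basis of $\cP^N$. The $\Lambda^\fm(w)$ multiply by the shuffle product.
\item[$(ii)$] Those with $w$ of length $\le d$ form a basis of the $\Q[\LL]$-span of the iterated integrals of depth $\le d$.
\item[$(iii)$] For every descent in \eqref{eq:table} and every $i\ge0$, those for which $w$ has at most $i$ new letters form a basis of $\cF_i$.
\end{itemize}
\end{theo}

\begin{coro}\label{corA}
For $R$ as in \eqref{eq:table}, the algebra of geometric motivic periods of $\MT(R)$ is the polynomial algebra on $\LL$ and the $\Lambda^\fm(w)$, where $w$ runs over the Lyndon words in the old letters. If $R$ is real, its part invariant under the real Frobenius is obtained by replacing $\LL$ with $\LL^2$.
\end{coro}

\noindent\texttt{Examples:} For $N\le4$, integration by parts gives
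\[
\Lambda(1)=\log\Big(2\sin\frac\pi N\Big),\qquad
\Lambda(3)=\sum_{n\ge1}\frac{1-\cos n\theta_N}{n^3},
\]
\[
\Lambda(1,3)=\frac12\int_0^{\theta_N}(\theta-\theta_N)\log^2\Big(2\sin\frac\theta2\Big)\,d\theta .
\]
For $N=3$ these are periods of $\MT(\Z[\frac13])$. For $N=4$, $\Lambda(2)/i$ is Catalan's constant, and the words with all letters $\ge2$ give the periods of $\MT(\Z[i])$.

\medskip\noindent\texttt{Nota Bene:} The category called `$6$' in \cite{Gl} is $\MT(\Z[e^{2\pi i/3}])$. Its descent to $\Z$ is contained in the case $N=3$, because one basis is adapted to all the filtrations at once.

\medskip
The same argument applies to the steps of Hirose's towers. Let $(l,q)=(2,4)$ or $(3,3)$, let $m>1$ divide $q$, and let $N$ be a power of $l$ divisible by $qm$. Put $S=\xi\mu_{N/q}$. Call \emph{old} the $N/qm$ forms $d\log(z^m-\epsilon^m)$, $\epsilon\in S$. Complete them, by \emph{new} forms, to a basis $\Omega$ of the $\Q$-span of the $d\log(z-\epsilon)$, $\epsilon\in S$.

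\begin{theo}\label{thT}
The motivic versions of
\[
(2\pi i)^s\int_0^1\omega_1\Big(\frac{dz}z\Big)^{k_1-1}\cdots\,\omega_d\Big(\frac{dz}z\Big)^{k_d-1}\qquad(s,d\ge0,\ k_j\ge1,\ \omega_j\in\Omega)
\]
with at most $i$ new forms $\omega_j$ are a basis of $\cF_i$, for the descent from $\MT_N$ to $\MT_{N/m}$.
\end{theo}

\subsection{Missing periods \textit{[Section 5]}}

\begin{theo}\label{thB}
Let $l\ne p$ be primes, $a\ge1$ and $N=l^ap$. Then $\cH^N_3\ne\cP^N_3$ in each of the following cases:
\begin{itemize}
\item[$(i)$] $p>24\,l^{a-1}$;
\item[$(ii)$] $N=2p$ or $4p$, and $p\notin\{3,5,7,11,23\}$;
\item[$(iii)$] $N=3p$, and $p\notin\{2,5,11\}$.
\end{itemize}
Moreover, for $p$ as in $(ii)$, $\cP^p_3$ is not contained in $\cH^{2p}$.
\end{theo}

\begin{coro}
If $N$ is a product of two distinct primes and the fundamental groupoid generates $\MT_N$, then both primes are at most $23$.
\end{coro}

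\noindent\textsc{Remarks:}
\begin{itemize}
\item[$\cdot$] The last assertion of the theorem shows that a descent from level $2p$ cannot supply all the periods missing at level $p$.
\item[$\cdot$] By the period map, the Deligne--Goncharov upper bound for the span of the complex values of weight $3$ is not attained at these levels. This needs no transcendence conjecture.
\item[$\cdot$] If $l$ and $-1$ do not generate $\mathbb F_p^\times$, periods are already missing in weight $2$, as in the examples $34$ and $39$. The new case is the one where they do generate, for instance $N=21,26,38$.
\end{itemize}

\subsection{And Beyond?}

One descent of \cite{Gl} is absent from \eqref{eq:table}: the one from $N=8$ directly to $\Z$. Its level $0$ is covered by the first row, but we do not obtain its higher levels in closed form. Theorem \ref{thB} also falls short of a classification of all $N$. It says nothing about the excluded small levels, about $l^ap$ with $a$ large, or about levels with three prime factors.

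\section{Galois Descents}

\paragraph{\texttt{Contents}:} We start the paths at $1$ instead of $0$, and use letters which are eigenvectors for $z\mapsto1/z$. New generators then act by multiplication by elements of an ideal, and the motivic level becomes the order with respect to that ideal.

\subsection{The alphabet}

Let $S=\{1\}$ for $N\le4$ and $S=\{\pm1\}$ for $N=8$. Put
\[
X=e_0+\frac12\sum_{\epsilon\in S}e_\epsilon,\qquad x_{k,\epsilon}=(\ad X)^{k-1}e_\epsilon\quad(k\ge1).
\]
Set $y_k=x_{k,1}$ for $N\le4$, and $y_{k^\pm}=\frac12(x_{k,1}\pm x_{k,-1})$ for $N=8$. By Lazard elimination, the $y$'s generate a free subalgebra $\cU'\subset\cU$, and $\cU=\bigoplus_{n\ge0}X^n\cU'$. The algebra $\cU'$ contains all Lie polynomials with no linear term in $e_0$. Hence it contains every $\psi^{b,c}_\sigma$ and is stable under every $\delta^b_\sigma$.

For a word $w=(a_1,\dots,a_d)$, let $w^*$ be the coefficient of $X^0y_{a_1}\cdots y_{a_d}$ in this decomposition. Define
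\[
\Lambda^\fm(w)=I^\fm(w^*),\quad\text{for the arc }z=e^{i\theta},\ 0\le\theta\le\theta_N,\text{ from $1$ to $\xi$}.
\]
A group-like series is uniquely of the form $e^{tX}\Phi'$, with $\Phi'$ group-like in the $y$'s, and $w^*$ takes a coefficient of $\Phi'$. So the $\Lambda^\fm(w)$ satisfy the shuffle relations. On the arc,
\[
e_0\frac{dz}z+\sum_{\epsilon\in S}e_\epsilon\frac{dz}{z-\epsilon}=X\,i\,d\theta+\sum_{\epsilon\in S}e_\epsilon\,d\log|e^{i\theta}-\epsilon| .
\]
By variation of constants, the Chen series of this form is $e^{i\theta_NX}\Phi'$, where $\Phi'$ is the Chen series of
\[
\sum_{\epsilon\in S}e^{i(\theta-\theta_N)\ad X}(e_\epsilon)\,d\log|e^{i\theta}-\epsilon|=\sum_ay_a\,\alpha_a .
\]
Thus the period of $\Lambda^\fm(w)$ is \eqref{eq:Lambda}. Until \S4.4, $\fu$ acts on $\cU$ by \eqref{eq:act} with $(b,c)=(1,\xi)$.

\subsection{Linear independence}

We adapt the congruence argument of \cite{De} and \cite[\S5.2.4]{Gl}. Let $l$ be the prime dividing $N$.

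\begin{proof}[Proof of Theorem \ref{thA} $(i)$ and $(ii)$]
By \eqref{eq:dist}, the values $f(\epsilon/\xi)$, $\epsilon\in S$, are coordinates on $V_r$; for $N=2$ we take $r$ odd, since $V_r=0$ otherwise. Choose free generators $\sigma_{r,\epsilon}$ of $\fu$ dual to these coordinates.

The function $f$ of such a generator takes values in $l\Z_{(l)}$ on $S$. Indeed, if $4\mid N$, then $f(i)$ is an integer and $f(-1)=2^{r-1}(1+(-1)^{r-1})f(i)$ is even. Moreover $f(1)=0$ if $r=1$, and for $r\ge2$
\[
(1-l^{r-1})f(1)=l^{r-1}\sum_{\eta\in\mu_l\setminus\{1\}}f(\eta).
\]

On $\cU'$, the depth filtration is the filtration by length in the $x_{k,\epsilon}$, and $X\equiv e_0$ modulo depth $\geq 1$. By \eqref{eq:comp} and \eqref{eq:d1}, $\sigma_{r,\epsilon}$ raises the length by at least one. Its part which raises the length by exactly one is the sum of two operators:
\begin{itemize}
\item[$\cdot$] right multiplication by $x_{r,\epsilon}$, which comes from $\psi^{0,\xi}$;
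\item[$\cdot$] an operator coming from $\delta^0$ and $\psi^{0,1}$, whose coefficients are integer combinations of the values of $f$ on $S$.
\end{itemize}
Therefore, modulo longer words and modulo $l$,
\[
\sigma_{k_d,\epsilon_d}\cdots\sigma_{k_1,\epsilon_1}\cdot1\equiv x_{k_1,\epsilon_1}\cdots x_{k_d,\epsilon_d}.
\]
In each weight, pair the monomials in the $\sigma_{k,\epsilon}$ with the coefficients of the words in the corresponding $x_{k,\epsilon}$. The matrix is square and block triangular, and its diagonal blocks are invertible. So the $\Lambda^\fm(w)$ give a basis of $\mathcal A$, and $(i)$ follows from \eqref{eq:P}.

If $w$ has length $\le d$, then $w^*$ vanishes on the words of depth $>d$. Conversely, an iterated integral of depth $\le d$ is killed by every product of $d+1$ elements of $\fu$. By \eqref{eq:P}, the periods with this property form a space whose dimension, in each weight, is the number of $\LL^s\Lambda^\fm(w)$ of length $\le d$. This proves $(ii)$.
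\end{proof}

\subsection{Motivic level filtration}

\begin{lemm}\label{crit}
Let $\cU=\cJ_0\supset\cJ_1\supset\cdots$ be graded subspaces stable under $\fu$. Suppose that $\sigma\cJ_i\subset\cJ_{i+1}$ for every $i$ and every new generator $\sigma$. If $\lambda$ vanishes on $\cJ_{i+1}$, then $I^\fm(\lambda)\in\cF_i$.
\end{lemm}

\begin{proof}
The elements of $\fu$ which send every $\cJ_i$ into $\cJ_{i+1}$ form an ideal, so they contain $\fa$. A product of $i+1$ elements of $\fa$ thus sends $\cU$ into $\cJ_{i+1}$. It kills $\lambda$, and $I^\fm$ is equivariant.
\end{proof}

Fix a descent in \eqref{eq:table}, and let $K$ be the fraction field of $R$. For $\gamma\in\Gal(k_N/K)$, $\gamma\ne1$, there is an involution $g$ of our punctured line with $g(\xi)=\gamma(\xi)$. It is $z\mapsto1/z$ for $N=3,4$, and one of $z\mapsto1/z,\,-z,\,-1/z$ for $N=8$. The map $z\mapsto1/z$ sends $X$ to $-X$ and fixes $e_{\pm1}$. The map $z\mapsto-z$ fixes $X$ and exchanges $e_1$ and $e_{-1}$.

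Let $J\subset\cU'$ be the two-sided ideal generated by the $y_a$ with $a$ new. By inspection of \eqref{eq:table}, these are the $y_a$ such that $gy_a=-y_a$ for one of these $g$, together with $y_1$ when $l$ is not invertible in $R$. In particular, each $g$ acts trivially on $\cU'/J$.

The group $\Gal(k_N/Q)$ acts on $\fu$, and the Ext groups of $K$ are the $\Gal(k_N/K)$-invariants in those of $k_N$ \cite[\S2]{DG}. Take free generators of $\fu$ which are eigenvectors for this action. The new ones are those with $\gamma\sigma=-\sigma$ for some $\gamma\in\Gal(k_N/K)$, together with the generator of weight $1$ when $l$ is not invertible in $R$. By \eqref{eq:dist}, each weight has as many new generators as new letters.

\begin{lemm}\label{ideal}
\begin{itemize}
\item[$(i)$] For every $\sigma\in\fu$ we have $\delta^1_\sigma(J)\subset J$.
\item[$(ii)$] For a new generator $\sigma$ we have $\delta^1_\sigma=0$ and $\psi^{1,\xi}_\sigma\in J$.
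\end{itemize}
\end{lemm}

\begin{proof}
$(i)$ For $N\le4$, $\delta^1_\sigma(y_1)=\delta^1_\sigma(e_1)=0$. Now let $y$ be a generator of $J$ with $gy=-y$. By functoriality and \eqref{eq:comp},
\[
g\,\delta^1_\sigma(y)=\delta^{g(1)}_\sigma(gy)=-\delta^1_\sigma(y)+[\psi^{1,g(1)}_\sigma,y].
\]
The bracket lies in $J$, and $g$ is trivial modulo $J$. Hence $2\delta^1_\sigma(y)\in J$.

$(ii)$ The fundamental groupoid of our punctured line, with base points in $S$, lies in $\MT(\Z)$ for $N\le4$ and in $\MT(\Z[\frac12])$ for $N=8$. In both cases it lies in $\MT(R)$. So $\delta^1_\sigma=0$ and $\psi_\sigma^{1,g(1)}=0$.

If $\gamma\sigma=-\sigma$, transport of structure by $\gamma$ gives
\[
-\psi^{1,\xi}_\sigma=\psi^{1,\xi}_{\gamma\sigma}=\psi^{1,\gamma(\xi)}_\sigma
=\psi^{1,g(1)}_\sigma+\psi^{g(1),g(\xi)}_\sigma=g\,\psi^{1,\xi}_\sigma ,
\]
so $\psi^{1,\xi}_\sigma\in J$. In the remaining case, $N\le4$, $\sigma$ has weight $1$, and $\psi_\sigma^{1,\xi}$ is a multiple of $y_1\in J$.
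\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} $(iii)$]
Take the left ideals $\cJ_i=\cU J^i=\bigoplus_nX^nJ^i$. They are stable under right multiplication by $\cU'$, and under each $\delta^1_\sigma$ by Lemma \ref{ideal} $(i)$. So they are stable under $\fu$. By Lemma \ref{ideal} $(ii)$, a new generator sends $\cJ_i$ into $\cJ_{i+1}$.

If $w$ has at most $i$ new letters, then $w^*$ vanishes on $\cJ_{i+1}$, and Lemma \ref{crit} gives $\LL^s\Lambda^\fm(w)\in\cF_i$. These elements are independent by $(i)$. By \S2.3, their number in each weight is the dimension of $\cF_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
A shuffle algebra over $\Q$ is polynomial on its Lyndon words. The real Frobenius replaces the arc by its complex conjugate, which is its image under $z\mapsto1/z$. It therefore fixes $\Lambda^\fm(w)$ when all letters of $w$ have odd weight, and it sends $\LL$ to $-\LL$.
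\end{proof}

\subsection{Powers of 2 and 3}

\begin{proof}[Proof of Theorem \ref{thT}]
Hirose \cite[\S1.2]{Hi} proves that the integrals
\[
I^\fm(0;\epsilon_1,0^{k_1-1},\dots,\epsilon_d,0^{k_d-1};1),\qquad\epsilon_j\in S=\xi\mu_{N/q},
\]
give a basis of $\mathcal A$. So the elements of the theorem, taken for all $i$, are a basis of $\cP^N$.

Let $\fu$ act on $\cU$ with $(b,c)=(0,1)$. The map $z\mapsto z^m$ induces the morphism $e_0\mapsto me_0$, $e_\epsilon\mapsto e_{\epsilon^m}$. Its kernel $J$ is stable under each $\delta^0_\sigma$. In the basis of generators dual to $\{dz/z\}\cup\Omega$, the ideal $J$ is generated by the duals of the new forms.

Let $\sigma\in\fa$. A rotation identifies our curve with $\PP\setminus\{0,\mu_{N/q},\infty\}$, and $N/q$ divides $N/m$, so $\delta^0_\sigma=0$. The image of our torsor under $z\mapsto z^m$ lies in $\MT_{N/m}$, so $\psi^{0,1}_\sigma\in J$. Thus Lemma \ref{crit} applies with $\cJ_i=J^i$. Finally, $\fu_{N/m}$ has $\varphi(N/m)/2=N/qm$ generators in each weight, and we conclude by counting dimensions as before.
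\end{proof}

\section{Missing Periods}

\paragraph{\texttt{Contents}:} We construct an element of weight $2$ of $\fu$ which commutes, on the fundamental groupoid, with the inertia at $p$. Their bracket is nonzero, because $\fu$ is free.

\medskip\noindent\texttt{Notations}: Here $N=l^ap$ with $p$ odd, and scalars are extended to $\mathbb C$. We identify $\mu_N$ with the additive group $A=\frac1N\Z/\Z=A_l\oplus A_p$, where $A_l\subset\Q_l/\Z_l$ and $A_p\cong\mathbb F_p$. We write $e_{[x]}$ for the letter of $\exp(2\pi ix)$. Put $G=(\Z/N)^\times$ and $V=V_1=\fu_1$. Thus $V$ consists of the even functions on $A$ with $f(0)=0$ and
\begin{equation}\label{eq:dm}
f(mx)=\sum_{m\eta=0}f(x+\eta)\qquad(mx\ne0)
\end{equation}
for $m=l$ and $m=p$. Let $\widetilde V\supset V$ be the space where only $m=l$ is imposed. Let $\nu\in V$ be the indicator function of $A_p\setminus\{0\}$; it is given by the valuation at a prime above $p$.

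\subsection{A criterion}

Take $S=\mu_N$ and $(b,c)=(0,1)$, and drop these superscripts. We view $F\in\Lambda^2V\subset V\otimes V$ both as an antisymmetric function on $A^2$ and as an element of $\fu_2$. The link between such elements and three-term relations is due to Goncharov \cite{Go}.

\begin{lemm}\label{central}
Let $z\in\fu$ be either an element of $V$ supported on $A_p$, or an element $F\in\Lambda^2V$ such that
\begin{equation}\label{eq:manin}
F(x,y)+F(y,-x-y)+F(-x-y,x)=0\qquad\text{for all }(x,y)\notin A_p^2 .
\end{equation}
Then $[\nu,z]$ acts by zero on $\cH^N$.
\end{lemm}

\begin{proof}
For $f,f'\in V$ we have $\psi_f=\sum f(x)e_{[x]}$ and $\delta_f(e_{[y]})=\sum_xf(x-y)[e_{[x]},e_{[y]}]$. So the coefficient of $e_{[x]}e_{[y]}$ in $f\cdot f'\cdot1$ is
\[
f(x-y)f'(y)+f(y)f'(x)-f(y-x)f'(x).
\]
By evenness and antisymmetry, the coefficient in $\psi_F$ is the left side of \eqref{eq:manin} at $(x-y,y)$. In both cases, therefore, $\psi_z$ involves only letters $e_\epsilon$ with $\epsilon\in\mu_p$.

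Since $f$ is even, $\delta_f$ kills $\sum_{\epsilon\in\mu_N}e_\epsilon$. Hence so does $\delta_z$. As $\delta_z(e_\epsilon)$ involves only letters from $\epsilon\mu_p$, the derivation $\delta_z$ also kills $E=\sum_{\epsilon\in\mu_p}e_\epsilon$.

Now $\psi_\nu=E-e_1$, and $\delta_\nu=\ad E$ on the letters of $\mu_p$. Consequently
\[
\psi_{[\nu,z]}=\delta_\nu(\psi_z)-\delta_z(\psi_\nu)+[\psi_z,\psi_\nu]
=[E,\psi_z]+[\psi_z,e_1]+[\psi_z,E-e_1]=0 .
\]
The action \eqref{eq:act} of an element is determined by its $\psi$, which proves the lemma.
\end{proof}

\subsection{From cusp forms to distributions}

Let $\mathcal S$ be the space of $l$-new forms $\tau\in S_2(\Gamma_0(lp))$ with $\tau|W_l=-\tau$. By Atkin--Lehner theory \cite{AL}, they satisfy $\tau|U_l=\tau$.

\begin{lemm}\label{construct}
Suppose that $l$ and $-1$ generate $\mathbb F_p^\times$. There is an injective linear map from $\mathcal S$ to the space of $G$-invariant $F\in\Lambda^2\widetilde V$ satisfying \eqref{eq:manin}.
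\end{lemm}

\begin{proof}
\emph{Step 1: measures.} This step is the construction of \cite{MTT} and \cite{Da}. For a divisor $D$ of degree $0$ on $\PP(\Q)$, put
\[
\phi(D)=\int_D\tau\,dz+\int_{\iota D}\tau\,dz,\qquad\iota=\mathrm{diag}(-1,1).
\]
The group $\Gamma=GL_2(\Z[\frac1l])$ acts transitively on the pairs $(B,t)$, where $B$ is a ball of $\PP(\Q_l)$ and $t\in\PP(\mathbb F_p)$. The stabilizer of $(\Z_l,\infty)$ is generated by $\Gamma_0(lp)$, $\iota$ and the scalars, so it preserves $\phi$. For a constant $c$, we may thus define
\[
\mu(D;B,t)=\phi(\gamma D)+c\deg(D|_B),\qquad\text{where }\gamma(B,t)=(\Z_l,\infty).
\]
This function is $\Gamma$-invariant. The relation $\tau|U_l=\tau$ says that it is additive when $B$ is cut into its $l$ maximal sub-balls. The relation $\tau|W_l=-\tau$ says that it changes sign when $B$ is replaced by its complement. So $\mu(D;\cdot,t)$ is a finitely additive measure of total mass $0$ on the compact open subsets of $\PP(\Q_l)$.

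For a compact open $U\subset\Q_l^2\setminus\{0\}$, put
\[
\tilde\mu(D;U,t)=\int_{\PP(\Q_l)}\mathrm{vol}(U\cap L)\,d\mu(D;L,t).
\]
Here each punctured line $L$ carries the multiplicative Haar measure for which $\Z_l^\times$ has volume $1$. The integrand is locally constant, and $\tilde\mu$ is again $\Gamma$-invariant.

\smallskip\emph{Step 2: definition outside $A_p^2$.} Let $D_0=(\infty)-(0)$. For $(x_l,y_l)\ne(0,0)$, put
\[
F(x,y)=\tilde\mu\big(D_0;(x_l+\Z_l)\times(y_l+\Z_l),[x_p:y_p]\big)
\]
if $(x_p,y_p)\ne(0,0)$, and $F(x,y)=0$ otherwise. This function is $G$-invariant.

The matrix $\iota$ fixes $D_0$, and the exchange of the two coordinates reverses it. The three translates of $D_0$ under $(x,y)\mapsto(y,-x-y)$ add up to $0$. Hence $F$ is even in each variable, antisymmetric, and satisfies \eqref{eq:manin}. The matrix $\mathrm{diag}(l,1)$ also fixes $D_0$, so additivity gives
\begin{equation}\label{eq:Fl}
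F(lx,y)=\sum_{l\eta=0}F(x+\eta,y)\qquad\text{if }(lx,y)\notin A_p^2 .
\end{equation}

\smallskip\emph{Step 3: extension to $A_p^2$.} Let $B_\infty=\PP(\Q_l)\setminus\Z_l$ and $h(t)=\mu(D_0;B_\infty,t)$ for $t\in\mathbb F_p^\times$. The set $l^{-1}\Z_l^\times\times\Z_l$ meets each line of $B_\infty$ in volume $1$, and meets no other line. So for nonzero $x,y\in A_p$,
\[
\sum_{l\eta=0,\ \eta\ne0}F(x+\eta,y)=h(x/y).
\]
The function $h$ is even. Using successively the exchange of coordinates, the total mass $0$, and $\mathrm{diag}(1/l,1)$, we get
\[
h(1/t)=-\mu(D_0;l\Z_l,t)=\mu(D_0;\PP(\Q_l)\setminus l\Z_l,t)=h(t/l).
\]
The constant $c$ contributes $c$ to each $h(t)$. Choose it, linearly in $\tau$, so that $\sum_th(t)=0$.

Since $l$ generates $\mathbb F_p^\times/\pm1$, the equation $F_0(lt)-F_0(t)=h(t)$ now has an even solution, unique up to a constant. The function $-F_0(1/t)$ is also a solution. So exactly one solution satisfies $F_0(1/t)=-F_0(t)$. Put $F(x,y)=F_0(x/y)$ for nonzero $x,y\in A_p$.

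Finally, set $F(x,0)=F(0,x)=0$ for all $x\in A$, overwriting Step 2. Relation \eqref{eq:manin} survives, because for a triple containing $0$ it reduces to $F(x,-x)=0$. The relations \eqref{eq:dm} for $m=l$ and $F(\cdot,y)$, $y\ne0$, involve no overwritten value. They hold by \eqref{eq:Fl} and the choice of $F_0$. Thus $F\in\Lambda^2\widetilde V$.

\smallskip\emph{Step 4: injectivity.} The symbol $\phi'(D)=\mu(D;B_\infty,\infty)$ differs from $-\phi$ by a boundary symbol for $\Gamma_0(lp)$. Let $(x,y)\in A^2$ have order $lp$, with $x,y\ne0$. If $\gamma\in SL_2(\Z)$ sends it to a multiple of $(1,0)$, then $(l-1)F(x,y)=\phi'(\gamma D_0)$.

Suppose $F=0$. Then $\phi'$ vanishes on every Farey edge with no endpoint in $\Gamma_0(lp)\infty$. The other edges form a single orbit, so $\phi'$ is a multiple of the boundary symbol of the cusp $\infty$. Hence $\phi$ has no periods, and $\tau=0$ by the Eichler--Shimura isomorphism.
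\end{proof}

\begin{lemm}\label{codim}
The codimension of $(\Lambda^2V)^G$ in $(\Lambda^2\widetilde V)^G$ is at most $\max(\varphi(l^a)-2,0)$.
\end{lemm}

\begin{proof}
It suffices to bound the dimension of $((\widetilde V/V)\otimes\widetilde V)^G$. For $f\in\widetilde V$ and $x\in A_l\setminus\{0\}$, put
\[
\partial f(x)=\sum_{\eta\in A_p}f(x+\eta)-f(px).
\]
Then $\ker\partial=V$. The function $\partial f$ is even and satisfies \eqref{eq:dm} for $m=l$, so it is determined by its values on the generators of $A_l$. Hence $\widetilde V/V$ contains only even characters of $(\Z/l^a)^\times$, each at most once.

The trivial character does not occur. Indeed, let $f$ be $G$-invariant and let $y\in A_p\setminus\{0\}$. By \eqref{eq:dm}, there is a constant $C$ with $f(x+y)=C/\varphi(\mathrm{ord}\,x)$ for $x\in A_l\setminus\{0\}$. The relation at $y$ gives $C=f(ly)-f(y)=0$, and then $\partial f=0$.

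If $f\in\widetilde V$ transforms by a nontrivial character of $(\Z/l^a)^\times$, it vanishes on $A_p$. By \eqref{eq:dm} it is determined by its values at one point of order $l^a$ and one point of order $N$. So each nontrivial even character contributes at most $2$ to the dimension.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

By \eqref{eq:P}, a nonzero element of $\fu_3$ acts nontrivially on $\cP^N_3$. So it suffices to find one which kills $\cH^N$.

\paragraph{If $l$ and $-1$ do not generate $\mathbb F_p^\times$.} Let $\chi\ne1$ be a character of $\mathbb F_p^\times$ with $\chi(l)=\chi(-1)=1$. Extended by zero, it is an element of $V$ supported on $A_p$. By Lemma \ref{central}, the nonzero element $[\nu,[\nu,\chi]]$ kills $\cH^N$. This covers $(l,p)=(2,17)$.

\paragraph{If they do.} By Lemmas \ref{central}, \ref{construct} and \ref{codim}, it is enough to show that
\begin{equation}\label{eq:need}
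\dim\mathcal S>\max(\varphi(l^a)-2,0).
\end{equation}
Indeed, this gives a nonzero $F\in\Lambda^2V$ satisfying \eqref{eq:manin}, and $[\nu,F]\ne0$ in the free Lie algebra $\fu$.

Let $g(n)$ be the genus of $X_0(n)$. By the Riemann--Hurwitz formula, the $(-1)$-eigenspace of $W_l$ in $S_2(\Gamma_0(lp))$ has dimension at least $(g(lp)-1)/2$. Its $l$-old part has dimension $g(p)$. For a prime $n$, let $\nu_2(n)=1+(\frac{-4}n)$ and $\nu_3(n)=1+(\frac{-3}n)$ be the numbers of elliptic points of $X_0(n)$. The genus formula gives
\[
\dim\mathcal S\ \ge\ \frac{(l-1)(p+1)}{24}-1+\frac{\nu_2(p)(2-\nu_2(l))}8+\frac{\nu_3(p)(2-\nu_3(l))}6 .
\]
The last two terms are non-negative.
\begin{itemize}
\item[$\cdot$] If $p>24\,l^{a-1}$, then $\dim\mathcal S>\varphi(l^a)-1$. This proves $(i)$.
\item[$\cdot$] For $l^a\le4$, condition \eqref{eq:need} only says that $\mathcal S\ne0$. For $l=2$, the bound is positive when $p>23$, and equals $\frac12$ for $p=13$ and $p=19$. This proves $(ii)$.
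\item[$\cdot$] For $l=3$, the bound is positive when $p>11$. For $p=7$, a suitable $F$ is given in the Appendix. This proves $(iii)$.
\end{itemize}

\paragraph{Periods of level $p$.} Let $N=2p$. The map $\fu_{2p}\to\fu_p$ is given in weight $1$ by restriction to $A_p$. We must check that our element of $\fu_3$ has nonzero image. This is clear for $[\nu,[\nu,\chi]]$. For $[\nu,F]$, we need $F|_{A_p^2}\ne0$.

Let $\eta$ be the point of order $2$. Since $f(y+\eta)=f(2y)-f(y)$ for nonzero $y\in A_p$, the kernel of the restriction on $V$ is spanned by the indicator function $1_\eta$. If $F|_{A_p^2}=0$, we therefore have $F=1_\eta\otimes f-f\otimes1_\eta$, with $f\in V$ and $f(\eta)=0$. Relation \eqref{eq:manin} at $(\eta,y)$ gives $f(y)=f(y+\eta)$, that is $f(2y)=2f(y)$. As $A_p$ is finite, this forces $f=0$, a contradiction. \qed

\appendix
\section{The obstruction for $N=21$}

Write $A=\{0,\pm1\}\times\mathbb F_7$. Let $s$ and $u$ be the even functions on $\mathbb F_7^\times$ with
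\[
(s(1),s(2),s(3))=(0,1,-1),\qquad(u(1),u(2),u(3))=(1,-2,1).
\]
For $\alpha,\beta=\pm1$, $x,y\in\mathbb F_7^\times$ and $t=x/y$, put
\begin{align*}
F((0,x),(0,y))&=2s(t),&F((0,x),(\beta,y))&=u(t),\\
F((\alpha,x),(\beta,y))&=\tfrac32\Big(1-\alpha\beta\Big(\frac t7\Big)\Big)s(t),&F((0,x),(\beta,0))&=1 .
\end{align*}
Extend $F$ by antisymmetry, and by zero elsewhere. The relations \eqref{eq:dm} follow from
\[
s(t)+u(t)=s(t/3),\qquad u(t)+3s(t)=u(3t),\qquad\textstyle\sum s=\sum u=0 .
\]
So $F\in\Lambda^2V$. Up to symmetry, \eqref{eq:manin} has to be checked on two kinds of triples, with $x+y+z=0$.
\begin{itemize}
\item[$\cdot$] For $(1,x),(1,y),(1,z)$, the only case with nonzero terms is $(x,y,z)=(1,1,5)$. It gives $0-3+3$.
\item[$\cdot$] For $(0,x),(1,1),(-1,z)$ with $z=0,1,\dots,5$, the sums are
\[
1+0-1,\quad-2+0+2,\quad1-3+2,\quad1+0-1,\quad-2+3-1,\quad1+0-1 .
\]
\end{itemize}
Thus $[\nu,F]$ is a nonzero element of weight $3$ which kills $\cH^{21}$. The element $F$ itself does not: on the triple $(0,1),(0,2),(0,4)$ inside $A_7$, the three-term sum is $-6$.

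\end{document}
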